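\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\n}{\nonumber\\}
\newcommand{\bm}{\boldsymbol}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ht}{\widetilde{\mathcal{H}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\K}{\mathbb{K}}
\newtheorem{theorem}{Theorem}
\allowdisplaybreaks[4]

\begin{document}

\title{Exactly solvable `discrete' quantum mechanics of $N$ particles;
general solution of the closure relation, Heisenberg operators
and coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The closure relation of `discrete' quantum mechanics is solved for an
arbitrary number $N$ of particles. The sinusoidal coordinate and the
coefficients of the Hamiltonian are unknown meromorphic functions, and
nothing is assumed about the eigenfunctions. For real coordinates of the
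class that admits an infinite ladder of levels, the relation forces the
types $x$, $x^2$ or $\cos x$, fixes the interaction, and leaves $2N+4$
parameters, which may be periodic functions. The solutions include
self-adjoint $N$-particle extensions of the continuous Hahn,
Meixner-Pollaczek, Wilson, continuous dual Hahn and Askey-Wilson systems.
For these we obtain the spectrum, the Heisenberg operators of $N$
independent coordinates, $N$ commuting annihilation operators and their
normalisable coherent states.
\end{abstract}

\section{Introduction}

The closure relation of `discrete' quantum mechanics is solved for any number
of degrees of freedom, and the resulting multi-particle systems are worked
out in the Schr\"odinger and Heisenberg pictures. The Hamiltonians of this
theory are difference operators with pure imaginary shifts. The closure
relation \cite{os7} is a double commutator identity between the Hamiltonian
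and a function $\eta$ of the position. It says that the Heisenberg operator
of $\eta$ has a constant part and two oscillating parts, the creation and
annihilation operators. Odake and Sasaki \cite{os13} verified it for eleven
one-particle systems, whose eigenfunctions are polynomials of the
($q$-)Askey scheme in $\eta=x$, $x^2$ or $\cos x$, and constructed their
coherent states. They left open the converse problem of finding all the
coordinates and potentials that the relation allows. The obstacle was the
presence of arbitrary periodic functions.

For one particle, a uniform family of solutions was later built in
\cite{os14} from postulates on $\eta$ and an ansatz for the potential, and
closure relations of higher order were studied in \cite{odake}. The
generalised Bochner theorems \cite{bochner} characterise the Askey-Wilson
operator, but they presuppose polynomial eigenfunctions. For several
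particles, a full set of Heisenberg solutions was found in \cite{os9} for
the Calogero systems. That paper asks for difference analogues and for
multi-particle coherent states. The difference systems of van Diejen
\cite{vD} are solvable in the Schr\"odinger picture, but in general each of
their quantum numbers has its own pair of frequencies. Iliev's operator
\cite{iliev} has the Askey-Wilson spectrum in several variables and realises
the tridiagonal relations \cite{terw,bm}. It shifts several coordinates at
once and does not treat them symmetrically. We know of no classification for
more than one particle.

We prove two results. Theorem~\ref{thm1} gives the general solution of the
closure relation for every $N$, periodic functions included.
Theorem~\ref{thm2} extends the spectra, Heisenberg solutions,
annihilation-creation operators and coherent states of \cite{os13} from one
particle to $N$. Several objects that emerge are known in other contexts,
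and we claim no novelty for them. The squared ground states are the
integrands of Gustafson's integrals \cite{gus}. The Hamiltonians have the
shape familiar from Sklyanin's separation of variables \cite{skl}, whose
connection with these integrals is explained in \cite{dm}. Related elliptic
operators appear in \cite{rains,nn}.

The plan is the following. Section two states both theorems and proves the
second one. Sections three to five give the explicit systems for $\eta(x)=x$,
$x^2$ and $\cos x$. Section six proves the classification, and section seven
contains a summary and comments. Hermiticity is established in Appendix A,
and Appendix B fixes two standard notations.

\section{General setting}
\label{setting}

The coordinates are $x_1,\ldots,x_N$ with $N\geq1$, and
$p_j=-i\partial/\partial x_j$. For a real $\gamma\neq0$ the operator
$T_j\eqdef e^{\gamma p_j}$ replaces $x_j$ by $x_j-i\gamma$. A shifted function
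is written $(T_jf)$. All coefficient functions are meromorphic, and
$f^*(x)\eqdef\overline{f(\bar x)}$. A function invariant under every $T_j$ is
called {\em periodic\/}. The periodic functions form a field $\K$.

The sinusoidal coordinate $\eta(x)$ is a non-periodic function of one
variable with $\eta^*=\eta$. With $\eta_j\eqdef\eta(x_j)$ we put
\begin{equation}
 \Lambda(u)\eqdef\prod_{j=1}^N(u-\eta_j)=\sum_{k=0}^N(-1)^ke_ku^{N-k},\quad
 \Lambda_j\eqdef\prod_{k\neq j}(\eta_j-\eta_k),\quad
 \langle f\rangle\eqdef\sum_{j=1}^N\frac{f(x_j)}{\Lambda_j}.
\end{equation}
The elementary symmetric functions $e_1,\ldots,e_N$ are the collective
coordinates of $N$ identical particles. For a single variable $x$ we use
\begin{equation}
 \theta_n\eqdef\eta(x-in\gamma),\qquad d_n\eqdef\theta_{n+1}-\theta_n,\qquad
 s_n\eqdef\theta_{n+1}+\theta_n.
\end{equation}

\paragraph{Hamiltonian}
The $N$-particle Hamiltonian and its similarity transform by the ground state
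$\phi_0$ are
\begin{align}
 \cH&=\sum_{j=1}^N\Bigl(\sqrt{V_j}\,T_j\sqrt{V_j^*}
  +\sqrt{V_j^*}\,T_j^{-1}\sqrt{V_j}-V_j-V_j^*\Bigr),\label{H}\\
 \Ht&=\phi_0^{-1}\circ\cH\circ\phi_0
  =\sum_{j=1}^N\bigl(V_j(T_j-1)+V_j^*(T_j^{-1}-1)\bigr).\label{Ht0}
\end{align}
The second line fixes the meaning of the square roots. For the classification
we allow any operator
\begin{equation}
 \Ht=\sum_{j=1}^N\bigl(V_j^+T_j+V_j^-T_j^{-1}\bigr)+U,\qquad V_j^\pm\neq0.
 \label{Ht}
\end{equation}
No symmetry, reality or rationality is required of $V_j^\pm$ and $U$. The
form \eqref{H} depends only on $U$ and on the products $V_j^+(T_jV_j^-)$.

\paragraph{Closure relation}
We require, for $k=1,\ldots,N$,
\begin{gather}
 [\Ht,[\Ht,e_k]\,]=e_kR_0(\Ht)+[\Ht,e_k]R_1(\Ht)+R_{-1}^{(k)},\qquad
 [\Ht,R_{-1}^{(k)}]=0,\label{closure}\\
 R_1(y)=(\beta-2)y+\xi,\qquad R_0(y)=(\beta-2)y^2+2\xi y+\rho.
\end{gather}
These are the polynomials $R_0$, $R_1$ of \cite{os13}. The last term of
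\eqref{closure} may be any conserved quantity, whereas in \cite{os13} it is a
polynomial in the Hamiltonian. Eliminating it, and writing $b\eqdef\beta+1$,
we obtain the equivalent condition
\begin{equation}
 \Ht^3X-b\,\Ht^2X\Ht+b\,\Ht X\Ht^2-X\Ht^3=\xi[\Ht^2,X]+\rho[\Ht,X],\qquad
 X=\Lambda(u),
 \label{tri}
\end{equation}
identically in $u$. We take $\beta\geq2$, as in all the examples of
\cite{os13}. This is the range in which a ladder of levels obeying
$\cE_{n+1}+\cE_{n-1}=\beta\cE_n+\xi$ can rise to infinity.

\begin{theorem}\label{thm1}
Let $\beta\geq2$ be a constant. Suppose that \eqref{Ht} satisfies the closure
relation with $\xi,\rho\in\K$ and $R_0\neq0$. Then the following hold.

\noindent{\rm(i)} There are periodic functions $\sigma,\tau$ of $x$ such that
$\theta_1+\theta_{-1}=\beta\theta_0+\sigma$ and $P(\theta_0,\theta_1)=0$, where
\begin{equation}
 P(y,y')\eqdef y^2-\beta yy'+y'^{\,2}-\sigma(y+y')-\tau.\label{P}
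\end{equation}
For $N\geq2$ they are constants.

\noindent{\rm(ii)} Put $V_j^\pm=B_j^\pm/\Lambda_j$. For $j\neq k$ the operators
$B_j^\pm T_j^{\pm1}$ commute with both of the operators $B_k^\pm T_k^{\pm1}$.

\noindent{\rm(iii)} There are polynomials $S$ and $G$ over $\K$, with
$\deg S\leq N+1$ and $\deg G\leq2N$, such that
\begin{align}
 U&=-\Bigl\langle\frac{S(s_0)/d_0+S(s_{-1})/d_{-1}}{s_0-s_{-1}}\Bigr\rangle,
 \label{Usol}\\
 B_j^+(T_jB_j^-)&=\frac{S(s_0)^2/d_0^2+G(s_0)}{(s_0-s_{-1})(s_1-s_0)}
 \bigg|_{x=x_j}.\label{Bsol}
\end{align}
Conversely, {\rm(i)--(iii)} imply the closure relation for suitable
$\xi,\rho\in\K$.
\end{theorem}
The recurrence in (i) has solutions of the three types $x$, $x^2$ and
$\cos x$. Part (ii) says that the particles interact only through the factors
$1/\Lambda_j$, which contain no coupling constant. We shall see that $U$ has
three free coefficients, so that there are $2N+4$ parameters in all.

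Let $\cP_n$ be the space of polynomials of total degree at most $n$ in
$e_1,\ldots,e_N$, and $\cP\eqdef\bigcup_n\cP_n$. The configuration space
$\Omega$ is the chamber $\eta_1>\cdots>\eta_N$.

\begin{theorem}\label{thm2}
Each system of sections \ref{secx}--\ref{seccos} has the following properties.

\noindent{\rm(i)} $\cH$ is essentially self-adjoint on
$\phi_0\cP\subset L^2(\Omega)$. Its eigenvalues are
$0=\cE_0<\cE_1<\cdots$, with multiplicities $\binom{n+N-1}{n}$.

\noindent{\rm(ii)} The closure relation holds, and $e_1,\ldots,e_N$ have the
exact Heisenberg solutions \eqref{heis}.

\noindent{\rm(iii)} The $N$ creation operators commute and generate a basis of
eigenstates from $\phi_0$. The $N$ annihilation operators also commute.

\noindent{\rm(iv)} The annihilation operators have a joint eigenvector
$\psi(\alpha)\in L^2(\Omega)$ for every $\alpha\in\mathbb{C}^N$ if $\eta=x$ or
$x^2$, and for all sufficiently small $\alpha$ if $\eta=\cos x$.
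\end{theorem}
The rest of this section proves Theorem~\ref{thm2}.

\paragraph{Triangularity}
Let $\eta$ be $x$, $x^2$ or $\cos x$. Then $P(\theta_0,\theta_{\pm1})=0$ with
constant $\sigma,\tau$. For a polynomial $F(y,y')$ of total degree at most
$N+1$, define
\begin{gather}
 B^\pm(x)\eqdef\frac{F(\theta_0,\theta_{\pm1})}
 {(\theta_{\pm1}-\theta_0)(\theta_{\pm1}-\theta_{\mp1})},\qquad
 L\eqdef B^+(T-1)+B^-(T^{-1}-1),\n
 \Ht_F\eqdef\sum_{j=1}^N\Lambda_j^{-1}L_j,\label{HF}
\end{gather}
where $L_j$ acts on $x_j$. The one-variable operator $L$ is taken from
\cite{os14}. All the systems of sections \ref{secx}--\ref{seccos} have the
form \eqref{HF}. With
$h_\pm=(\theta_{\pm1}^n-\theta_0^n)/(\theta_{\pm1}-\theta_0)$,
\[
 L\eta^n=\frac{F(\theta_0,\theta_1)h_+-F(\theta_0,\theta_{-1})h_-}
 {\theta_1-\theta_{-1}}.
\]
This is a polynomial of degree at most $n+N-1$ in $\theta_0,\theta_{\pm1}$. It
is symmetric in $\theta_{\pm1}$, the two roots of $P(\theta_0,\cdot)$. Hence
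\begin{equation}
 L\eta^n=\cE_n\eta^{n+N-1}+\text{lower powers of }\eta,\label{En}
\end{equation}
which defines $\cE_n$ as a linear function of $F$.

The space $\cP_n$ consists of the symmetric polynomials in
$\eta_1,\ldots,\eta_N$ of degree at most $n$ in $\eta_1$. For $f\in\cP_n$, the
product of $\Ht_Ff$ with $\prod_{j<k}(\eta_j-\eta_k)$ is an antisymmetric
polynomial, so $\Ht_Ff\in\cP$. As $\eta_1\to\infty$, the term $j=1$ of
$\Ht_Ff$ is $\cE_nf+O(\eta_1^{n-1})$, and the other terms are
$O(\eta_1^{n-1})$. Therefore
\begin{equation}
 (\Ht_F-\cE_n)\cP_n\subset\cP_{n-1}.\label{triang}
\end{equation}

\paragraph{Spectrum}
By Appendix A, $\cH$ is symmetric on the dense subspace $\phi_0\cP$. It thus
preserves $\mathsf{H}_n\eqdef\phi_0\cP_n\ominus\phi_0\cP_{n-1}$, and by
\eqref{triang} it equals $\cE_n$ there. The spaces $\mathsf{H}_n$ span
$\phi_0\cP$, and the values $\cE_n$ listed below increase strictly. This
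proves (i).

\paragraph{Heisenberg operators and annihilation-creation operators}
Multiplication by $e_k$ is symmetric and raises the degree by one. So it is a
sum of three parts,
\begin{equation}
 e_k=a_k^{(+)}+a_k^{(0)}+a_k^{(-)},\qquad
 a_k^{(\pm)}\mathsf{H}_n\subset\mathsf{H}_{n\pm1},\qquad
 a_k^{(0)}\mathsf{H}_n\subset\mathsf{H}_n,
\end{equation}
with $a_k^{(-)}$ adjoint to $a_k^{(+)}$. Each listed spectrum satisfies
$\cE_{n+1}+\cE_{n-1}=\beta\cE_n+\xi$. Consequently the differences
$\alpha_\pm(\cE_n)\eqdef\cE_{n\pm1}-\cE_n$ are the roots of
$\alpha^2=R_0(\cE_n)+\alpha R_1(\cE_n)$, where
\begin{equation}
 \xi=\cE_2-\beta\cE_1,\qquad\rho=\cE_1(\cE_1-\xi).\label{xirho}
\end{equation}
It follows that \eqref{closure} holds on $\phi_0\cP$ with
$R_{-1}^{(k)}=-a_k^{(0)}R_0(\cH)$, and that
\begin{gather}
 e^{it\cH}e_ke^{-it\cH}=a_k^{(+)}e^{i\alpha_+(\cH)t}+a_k^{(0)}
  +a_k^{(-)}e^{i\alpha_-(\cH)t},\label{heis}\\
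 a_k^{(\pm)}=\pm\Bigl([\cH,e_k]-\bigl(e_k+R_{-1}^{(k)}R_0(\cH)^{-1}\bigr)
 \alpha_\mp(\cH)\Bigr)\bigl(\alpha_+(\cH)-\alpha_-(\cH)\bigr)^{-1}.\label{apm}
\end{gather}
Here $R_{-1}^{(k)}$ is the explicit difference operator defined by
\eqref{closure}. Formula \eqref{apm} applies on the excited levels, where
$\alpha_+>0>\alpha_-$. On the ground state $a_k^{(-)}\phi_0=0$ and
$a_k^{(+)}\phi_0=\cE_1^{-1}\cH e_k\phi_0$.

A difference operator that annihilates $\cP$ is zero, because $\cP$ separates
the shifts of a generic configuration. So \eqref{tri} holds as an identity of
difference operators, and (ii) is proved. By \eqref{xirho} this identity is
polynomial in the coefficients of $F$. In each of sections
\ref{secx}--\ref{seccos}, the positive multiples of the listed potentials
contain an open set of real $F$. We conclude, for use in
section~\ref{general}:
\begin{equation}
 \Ht_F\ \text{satisfies the closure relation for every complex}\ F.
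 \label{allF}
\end{equation}

The parts of $[e_k,e_l]=0$ that change the level by $\pm2$ give
\begin{equation}
 [a_k^{(+)},a_l^{(+)}]=[a_k^{(-)},a_l^{(-)}]=0,\qquad\text{while}\qquad
 [\cH,a_k^{(\pm)}]=a_k^{(\pm)}\alpha_\pm(\cH).
\end{equation}
For $m\in\mathbb{Z}_{\geq0}^N$ the vector
$\phi_m\eqdef\prod_k(a_k^{(+)})^{m_k}\phi_0$ lies in $\mathsf{H}_{|m|}$ and
equals $\phi_0(\prod_ke_k^{m_k}+\text{lower degree})$. These vectors form a
basis of each level, which proves (iii).

\paragraph{Coherent states}
Let $\{\phi^m\}$ be the dual basis in each level,
$(\phi^m,\phi_{m'})=\delta_{mm'}$. Then $a_k^{(-)}$ lowers the index $m_k$ of
$\phi^m$ by one, and annihilates $\phi^m$ if $m_k=0$. Hence, level by level,
\begin{equation}
 \psi(\alpha)\eqdef\sum_m\alpha_1^{m_1}\cdots\alpha_N^{m_N}\phi^m,\qquad
 a_k^{(-)}\psi(\alpha)=\alpha_k\psi(\alpha).
\end{equation}
For $N=1$ this is proportional to the coherent state of \cite{os13}.

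To prove convergence, take $e_1,\ldots,e_N$ as integration variables. The
measure $\phi_0^2\,dx$ has a positive continuous density on the open image of
$\Omega$. Choose a closed cube of side $2\ell$ in this image. On an interval
of length $2\ell$, the monic Legendre polynomial of degree $n$ has squared
norm at least $2\ell(\ell/2)^{2n}$. Expanding in products of these
polynomials, we find a constant $C>0$, independent of $n$, with
\[
 \Bigl\|\sum_{|m|=n}c_m\phi_m\Bigr\|^2\geq C(\ell/2)^{2n}\sum_{|m|=n}|c_m|^2.
\]
By duality,
$\|\psi(\alpha)\|^2\leq C^{-1}\prod_k(1-4|\alpha_k|^2/\ell^2)^{-1}$ when all
$|\alpha_k|<\ell/2$. The partial sums then show that $\psi(\alpha)$ is an
eigenvector of the closure of $a_k^{(-)}$. For $\eta=x$ and $x^2$ the image of
$\Omega$ is invariant under $e_k\to t^ke_k$, $t>0$, so $\ell$ can be taken
arbitrarily large. This proves (iv).

\section{$\eta(x)=x$}
\label{secx}

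Here $x_j\in\mathbb{R}$, $\gamma=1$ and $\beta=2$.

\paragraph{parameters, potential function and ground state}
For $\text{Re}\,a_r>0$,
\begin{equation}
 V_j=e^{i(\frac\pi2-\phi)}\frac{\prod_{r=1}^M(a_r+ix_j)}
 {\prod_{k\neq j}i(x_j-x_k)},\qquad
 \phi_0=\frac{\prod_je^{(\phi-\frac\pi2)x_j}\prod_r|\Gamma(a_r+ix_j)|}
 {\prod_{j<k}|\Gamma(i(x_j-x_k))|}.
\end{equation}
In \eqref{HF} we have $B^+=-\frac12F(x,x-i)$. As $F$ runs over the real
polynomials, $B^-=(B^+)^*$ and $B^+$ runs over all polynomials of degree at
most $N+1$ whose coefficient of $x^{N+1}$ is real. The expansion \eqref{En}
gives the following spectra.

\paragraph{continuous Hahn type}
Take $M=N+1$ and $\phi=\pi/2$. Then
$B^+=-x^{N+1}+i\bigl(\sum_ra_r\bigr)x^N+\cdots$, and
\begin{equation}
 \cE_n=n(n+b_1-1),\qquad b_1\eqdef2\,\text{Re}\sum_ra_r.
\end{equation}

\paragraph{Meixner-Pollaczek type}
Take $M=N$ and $0<\phi<\pi$. Then $B^+=ie^{i(\frac\pi2-\phi)}x^N+\cdots$, and
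\begin{equation}
 \cE_n=2n\sin\phi.
\end{equation}

\section{$\eta(x)=x^2$}
\label{secx2}

Here $x_j>0$, $\gamma=1$ and $\beta=2$.

\paragraph{parameters, potential function and ground state}
Let $\text{Re}\,a_r>0$, with the multiset $\{a_r\}$ closed under complex
conjugation. We take
\begin{align}
 V_j&=\frac{\prod_{r=1}^M(a_r+ix_j)}
 {2ix_j(2ix_j+1)\prod_{k\neq j}i(x_j-x_k)\,i(x_j+x_k)},\\
 \phi_0&=\prod_j\biggl|\frac{\prod_r\Gamma(a_r+ix_j)}{\Gamma(2ix_j)}\biggr|
 \prod_{j<k}\frac1{|\Gamma(i(x_j-x_k))\Gamma(i(x_j+x_k))|}.
\end{align}
In \eqref{HF} the denominator of $B^+$ is $4ix(2ix+1)$, the numerator is an
arbitrary polynomial in $ix$ of degree at most $2N+2$, and $B^-(x)=B^+(-x)$.
The spectra follow from \eqref{En} and
\[
 B^+=\tfrac14(-1)^{N-1}(ix)^{M-2}
 \Bigl(1+\frac{b_1-\frac12}{ix}+\cdots\Bigr),\qquad b_1\eqdef\sum_ra_r.
\]

\paragraph{Wilson type}
For $M=2N+2$ we obtain $\cE_n=n(n+b_1-1)$.

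\paragraph{continuous dual Hahn type}
For $M=2N+1$ we obtain $\cE_n=n$.

\section{$\eta(x)=\cos x$}
\label{seccos}

Here $0<x_j<\pi$, $\gamma=\log q$ with $0<q<1$, and $\beta=q+q^{-1}$. With
$z_j=e^{ix_j}$, the operator $T_j$ multiplies $z_j$ by $q$.

\paragraph{parameters, potential function and ground state}
Let $\bm\lambda=(a_1,\ldots,a_{2N+2})$ be closed under complex conjugation,
with $|a_r|<1$. We take
\begin{align}
 V_j&=\frac{\prod_{r=1}^{2N+2}(1-a_rz_j)}
 {(1-z_j^2)(1-qz_j^2)\prod_{k\neq j}(1-z_jz_k)(1-z_j/z_k)},\\
 \phi_0&=\prod_j\biggl|\frac{(z_j^2\,;q)_\infty}
 {\prod_r(a_rz_j\,;q)_\infty}\biggr|
 \prod_{j<k}\bigl|(z_jz_k,z_j/z_k\,;q)_\infty\bigr|.
\end{align}
Note that $(1-z_jz_k)(1-z_j/z_k)=2z_j(\eta_j-\eta_k)$. In \eqref{HF} the
denominator of $B^+$ is proportional to $z^{-2}(1-z^2)(1-qz^2)$, the numerator
is an arbitrary combination of $z^{-N-1},\ldots,z^{N+1}$, and
$B^-(z)=B^+(1/z)$. Put $A\eqdef\prod_ra_r$. As $z_1\to\infty$ we have
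$V_1\to A/q$ and $V_1^*\to1$, so that
\begin{equation}
 \cE_n=(q^{-n}-1)(1-Aq^{n-1}).
\end{equation}
For $N=1$ this is the Askey-Wilson system. Its six restrictions in
\cite{os13} are special choices of the $a_r$, apart from the boundary values
$|a_r|=1$ admitted there in the $q$-Jacobi and $q$-Laguerre cases.

\paragraph{shape invariance}
This family is also shape invariant for every $N$. We use operators and an
adjointness argument of the kind employed in \cite{rains}. Let
$\bm\lambda+\bm\delta$ be obtained by multiplying $a_r$ by $q^{-1/2}$ for
$r<N$ and by $q^{1/2}$ for $r\geq N$. This replaces $A$ by $q^2A$. Define
\begin{gather}
 \mathcal{D}[h]\eqdef\sum_{\epsilon\in\{\pm1\}^N}
 \frac{\prod_jh(z_j^{\epsilon_j})}
 {\prod_{j\leq k}(1-z_j^{\epsilon_j}z_k^{\epsilon_k})}
 \prod_jT_j^{\epsilon_j/2},\n
 \mathcal{F}\eqdef\mathcal{D}\Bigl[z\prod_{r<N}(1-q^{-\frac12}a_rz)\Bigr],
 \qquad
 \mathcal{B}\eqdef\mathcal{D}\Bigl[z^{-1}\prod_{r\geq N}(1-a_rz)\Bigr].
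\end{gather}
For $N=1$, $\mathcal{F}$ is the forward shift operator of \cite{os13}. We claim
\begin{equation}
 \mathcal{F}\,\Ht(\bm\lambda)
 =\bigl(q^{-1}\Ht(\bm\lambda+\bm\delta)+\cE_1(\bm\lambda)\bigr)\mathcal{F}.
 \label{shape}
\end{equation}
For $f\in\cP$, the product of $\mathcal{D}[h]f$ with the Weyl denominator of
$C_N$ is an antisymmetric Laurent polynomial, so $\mathcal{D}[h]f\in\cP$.
Counting powers as $z_1\to\infty$ gives $\mathcal{F}\cP_n\subset\cP_{n-1}$ and
$\mathcal{B}\cP_n\subset\cP_{n+1}$. For real $a_r$ with $|a_r|<q^{1/2}$ and
$f,g\in\cP$,
\[
 \int\phi_0(\bm\lambda)^2\,g\,\mathcal{B}f\,dx
 =q^{N/2}\int\phi_0(\bm\lambda+\bm\delta)^2\,f\,\mathcal{F}g\,dx.
\]
Indeed, on the torus each side is $2^N$ times its term
$\epsilon=(1,\ldots,1)$. On the left this term is holomorphic for
$1\leq|z_j|\leq q^{-1/2}$, and the substitution $z_j\to q^{-1/2}/z_j$ turns it
into the term on the right. Thus $\mathcal{F}$ maps the $n$-th level of
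$\Ht(\bm\lambda)$ into the $(n-1)$-th level of $\Ht(\bm\lambda+\bm\delta)$.
Since
$\cE_n(\bm\lambda)=q^{-1}\cE_{n-1}(\bm\lambda+\bm\delta)+\cE_1(\bm\lambda)$,
\eqref{shape} follows. It is polynomial in the $a_r$, so it holds for all
values.

\section{General solution of the closure relation}
\label{general}

We prove Theorem~\ref{thm1} by comparing the coefficients of each shift
$T^\nu$, $\nu\in\mathbb{Z}^N$, in \eqref{tri}. A coefficient is a sum over
paths from $0$ to $\nu$. A step is a unit move or a pause, with weight
$V_j^\pm$ or $U$ evaluated where the step starts. A three-step path on which
$X$ takes the values $X^{(0)},\ldots,X^{(3)}$ contributes its weight times
\[
 X^{(3)}-bX^{(2)}+bX^{(1)}-X^{(0)}
\]
to the left side. On the right side, two-step and one-step paths contribute
their weights times $(T^\nu X)-X$, multiplied by $\xi$ and $\rho$
respectively.

When two particles $j,k$ are involved, $\theta_n$, $d_n$, $s_n$ refer to
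$x_j$, and we write $\omega_m\eqdef\eta(x_k-im\gamma)$ and
$f_{nm}\eqdef(T_j^nT_k^mf)$. The other particles only multiply $X$ by a common
factor, so we may take $X_{nm}=(u-\theta_n)(u-\omega_m)$. Equations containing
$T_j^{-1}$ or $T_k^{-1}$ are obtained by {\em reversing the orientation\/},
$\theta_n\to\theta_{-n}$ or $\omega_m\to\omega_{-m}$.

\paragraph{Coefficient of $T_j^3$}
There is a single path, and it gives
$\theta_3-b\theta_2+b\theta_1-\theta_0=0$. Thus $d_{n+1}=\beta d_n-d_{n-1}$.
The functions $\sigma$ and $\tau$ defined by (i) are periodic, and so is
\begin{equation}
 \kappa\eqdef d_0^2-\beta d_0d_1+d_1^2=d_n^2-d_{n-1}d_{n+1}.
\end{equation}
The functions $\theta_n$ are pairwise distinct. Otherwise $d_n$ would be a
periodic sequence of mean zero, which for $\beta\geq2$ forces $d_0=0$. For
real $x$ we have $d_{-1}=-\overline{d_0}$, whence
$\kappa\geq(\beta-2)|d_0|^2$. So $\kappa=0$ occurs only when $\beta=2$ and
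$d_0$ is periodic.

Along the orbit of a generic point, periodic functions are constant. Solving
the recurrence, we see that $\theta_n$ is there an affine image of the
sequence belonging to $\cos x$ (if $\beta>2$), to $x^2$ (if $\beta=2$,
$\kappa\neq0$) or to $x$ (if $\kappa=0$), at some complex $x$. When (i) holds,
the same affine map serves for all the particles. Hence, as soon as (i) is
known, \eqref{allF} applies to our $\eta$ and to every $F$ with coefficients
in $\K$.

\paragraph{Coefficient of $T_j^2T_k$}
Put
\begin{equation}
 r\eqdef\frac{V_j^+(T_jV_k^+)}{V_k^+(T_kV_j^+)},\qquad
 r^\circ\eqdef\frac{\theta_0-\omega_1}{\theta_1-\omega_0}.
\end{equation}
Statement (ii) means that $r=r^\circ$ for all pairs and all orientations. The
paths $jjk$, $jkj$, $kjj$ have weights in the ratio $p:1:p'$, where $p=(T_jr)$
and $p'=1/r$. Setting $u=\omega_1$ and $u=\omega_0$, and writing
$b\mu\eqdef p+p'-\beta$, we get
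\begin{equation}
 pd_1=d_0+\mu(\omega_1-\theta_0),\qquad
 p'd_0=d_1+\mu(\theta_2-\omega_0).\label{pp}
\end{equation}
Substitution into the definition of $\mu$ gives
\begin{equation}
 \mu\Delta=\kappa,\qquad
 \Delta\eqdef b\,d_0d_1-d_0(\omega_1-\theta_0)-d_1(\theta_2-\omega_0).
 \label{muD}
\end{equation}

Suppose $\kappa\neq0$, and let $\Delta'=(T_j\Delta)$. The condition
$p\,(T_jp')=1$ says that the left side of the identity
\begin{equation}
 \bigl(d_0\Delta+\kappa(\omega_1-\theta_0)\bigr)
 \bigl(d_2\Delta'+\kappa(\theta_3-\omega_0)\bigr)-d_1^2\Delta\Delta'
 =-\beta\kappa\,d_1^2\,P(\omega_0,\omega_1)\label{key}
\end{equation}
vanishes. Here $P$ is formed with $\sigma(x_j)$ and $\tau(x_j)$. To verify
\eqref{key}, regard $\omega_0,\omega_1$ as independent variables. The two
brackets have the linear parts $d_1(d_0\omega_0-d_{-1}\omega_1)$ and
$d_1(d_3\omega_0-d_2\omega_1)$. Since $d_0d_3-d_1d_2=-\beta\kappa$ and
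$d_1^2-d_{-1}d_3=\beta^2\kappa$, the quadratic parts of the two sides agree.
At the points $(\omega_0,\omega_1)=(\theta_n,\theta_{n+1})$, $\Delta$ vanishes
for $n=-1,2$ and equals $-\kappa$ for $n=0,1$. So both sides vanish at the
three non-collinear points $n=-1,0,2$, which proves \eqref{key}.

Thus $P(\omega_0,\omega_1)=0$ holds with the coefficients of particle $j$ as
well as with those of particle $k$:
\[
 \bigl(\sigma(x_j)-\sigma(x_k)\bigr)(\omega_0+\omega_1)+\tau(x_j)-\tau(x_k)=0.
\]
As $\omega_0+\omega_1$ is not periodic, $\sigma$ and $\tau$ are constants.
This is (i). Equations \eqref{pp} and \eqref{muD} determine $r$ from $\eta$
alone, and they are satisfied by $\Ht_F$. Hence $r=r^\circ$, which is (ii).

Suppose $\kappa=0$. Write $d=\theta_1-\theta_0$ and $d'=\omega_1-\omega_0$.
Then $\Delta=d(d-d')$, so $r=1$ unless $d'=d$. In particular, $r=1$ for
opposite orientations of $j$ and $k$, and $r=1$ for all orientations if $d$
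is not constant. Note also that $r^\circ=1$ exactly when $d'=-d$. We complete
this case after deriving two more equations.

\paragraph{Coefficients of $T_j^2$ and $T_jT_k$}
Now each three-step path contains one pause. The coefficient of $T_j^2$ gives
\begin{equation}
 -d_{-1}U_{00}+(d_0+d_1)(U_{10}-\xi)-d_2U_{20}=0.\label{Ujj}
\end{equation}
With $Z\eqdef r(X_{10}-X_{00})+(X_{01}-X_{00})$, the coefficient of $T_jT_k$
gives
\[
 b(U_{11}-U_{00})Z+(X_{11}-X_{00})
 \bigl((r+1)(U_{00}-\beta U_{11}-\xi)+rU_{10}+U_{01}\bigr)=0.
\]
The polynomials $X_{10}-X_{00}$ and $X_{01}-X_{00}$ in $u$ are linearly
independent, and
\[
 (\theta_0-\omega_0)(X_{11}-X_{00})=(\theta_0-\omega_1)(X_{10}-X_{00})
 +(\theta_1-\omega_0)(X_{01}-X_{00}).
\]
So $Z$ is proportional to $X_{11}-X_{00}$ if and only if $r=r^\circ$. If
$r\neq r^\circ$, it follows that $U_{11}=U_{00}$. If $r=r^\circ$, we obtain
\begin{multline}
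 (\omega_{-1}-\theta_{-1})U_{00}+(\theta_0-\omega_1)U_{10}
 +(\theta_1-\omega_0)U_{01}+(\omega_2-\theta_2)U_{11}\\
 =\xi(\theta_0+\theta_1-\omega_0-\omega_1).\label{Ujk}
\end{multline}

\paragraph{The case $\kappa=0$}
Assume that $r\neq r^\circ$ for some pair $j,k$ and some orientation. We first
show that $\xi=0$ and $U\in\K$. Equation \eqref{Ujj} reads
$(T_l-1)^2U=-2\xi$ for each $l$. Therefore $T_l^2U=U$ implies $\xi=0$ and
$T_lU=U$.

If $d$ is not constant, then $r=1\neq r^\circ$ for all pairs and
orientations. So $U$ is invariant under every $T_jT_k^{\pm1}$, hence under
every $T_j^2$, and the claim follows. If $d$ is constant, then $r=r^\circ=1$
for opposite orientations. The exception thus has equal orientations, and
$T_jT_kU=U$. For any $l\neq j$, equation \eqref{Ujk} with $l$ reversed is
\[
 \Bigl(\frac{\eta_j-\eta_l}{d}+1\Bigr)
 \bigl((T_j-1)(1-T_l^{-1})U-2\xi\bigr)+3(1-T_jT_l^{-1})U=0.
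\]
For $l=k$ the first term vanishes by \eqref{Ujj}. So $T_j^2U=U$, whence
$\xi=0$ and $T_jU=U$. The first term then vanishes for every $l$, and
$T_lU=U$.

Now $R_0\neq0$ means $\rho\neq0$. Put $H_\pm=\sum_jV_j^\pm T_j^{\pm1}$ and
$D_\pm=[H_\pm,\,\cdot\,]$. Relation \eqref{tri} becomes
$(D_++D_-)^3X=\rho(D_++D_-)X$. Because $r=1$ for opposite orientations,
$h\eqdef[H_+,H_-]$ is a function, and it commutes with $X$. The parts of total
degree three and one in the shifts are therefore
\begin{equation}
 D_+^3X=0,\qquad 3D_-D_+^2X+2[h,D_+X]=\rho\,D_+X.\label{graded}
\end{equation}
Take first $X=e_1$. The operator $D_+e_1=\sum_jd(x_j)V_j^+T_j$ commutes with
$H_+$, since either $d$ is constant or all the $V_j^+T_j$ commute. So
\eqref{graded} gives $h-(T_jh)=\rho/2$ for every $j$. In other words,
$[h,\,\cdot\,]$ multiplies an operator of degree $m$ by $m\rho/2$. For
$X=\Lambda(u)$, \eqref{graded} now gives $D_-D_+^2X=0$, and
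\[
 \rho\,D_+^2X=[h,D_+^2X]=(D_+D_--D_-D_+)D_+^2X=0.
\]
The coefficient of $T_jT_k$ in $D_+^2X$ is a non-zero multiple of
$(r+1)(X_{11}-X_{00})-2Z$. Its vanishing forces $r=r^\circ$. The same argument
applies to $H_-$. So $r=r^\circ$ for equal orientations, which contradicts
the assumption in both cases.

Hence (ii) holds. For opposite orientations $r^\circ=r=1$, so
$d(x_j)=d(x_k)$. Thus $\sigma=0$ and $\tau=d^2$ are constants, and (i) holds
too.

\paragraph{Determination of $U$}
Equations \eqref{Ujj} and \eqref{Ujk} are $\K$-linear in $(U,\xi)$. Put
$v=(U,(T_1U),\xi)$ and take $j=1$. Equation \eqref{Ujj} expresses $(T_1v)$
linearly through $v$. For $k\neq1$, equation \eqref{Ujk} and its reflection
$\theta_n\to\theta_{1-n}$, $U_{nm}\to U_{1-n,m}$ are two linear equations for
$U_{01},U_{11}$, with determinant
\[
 (\theta_1-\omega_0)(\theta_0-\omega_0)
 -(\omega_2-\theta_2)(\omega_2-\theta_{-1}).
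\]
This is not identically zero, since at $x_k=x_1-i\gamma$ it equals
$-(\theta_3-\theta_2)(\theta_3-\theta_{-1})$. Thus $(T_kv)=M_kv$ for all $k$,
with matrices $M_k$ depending only on $\eta$. Solutions of such a system that
are independent over $\K$ remain independent over all meromorphic functions:
shift a shortest linear relation and subtract. So the solution space has
dimension at most three over $\K$.

Let $\Ht_S$ denote $\Ht_F$ for $F(y,y')=S(y+y')$. Its diagonal term is the
right side of \eqref{Usol}, which is therefore a solution. It can be written
as $-\langle Y/D\rangle$, where
\[
 D=d_0d_{-1}=-P(\eta,\eta),\qquad
 Y=\frac{d_{-1}S(s_0)+d_0S(s_{-1})}{\theta_1-\theta_{-1}}.
\]
The function $Y$ is a polynomial symmetric in $\theta_{\pm1}$, hence a
polynomial in $\eta$. For $S(s)=s^m$ it has degree $m$ and leading coefficient
$(1+q)^{m-1}(1+q^{1-m})\neq0$, where $\beta=q+q^{-1}$. So $Y$ runs over all
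polynomials of degree at most $N+1$. The $\eta_j$ are algebraically
independent over $\K$, and the divided difference $\langle Y/D\rangle$
vanishes only if $Y/D$ is a polynomial of degree at most $N-2$. These
solutions therefore span a space of dimension $(N+2)-(N-1)=3$. This proves
\eqref{Usol}.

\paragraph{Coefficient of $T_j$}
By (ii), the function $A_j\eqdef B_j^+(T_jB_j^-)$ commutes with $B_k^+T_k$ for
$k\neq j$, so it is invariant under $T_k$. Put
$g_j\eqdef A_j(s_0-s_{-1})(s_1-s_0)$. To the {\em node\/} $s_n(x_l)$ we attach
the value $(T_l^ng_l)$. Let $[g]_j$ be the divided difference of these values
over the $2N+1$ nodes
\[
 s_{-1}(x_j),\ s_0(x_j),\ s_1(x_j),\qquad
 s_{-1}(x_k),\ s_0(x_k)\quad(k\neq j).
\]
We claim that the coefficient of $T_j$, divided by $V_j^+(X_{10}-X_{00})$,
gives
\begin{equation}
 (\beta+2)^N[g]_j=U^2-\beta U(T_jU)+(T_jU)^2
 -\xi\bigl(U+(T_jU)\bigr)-\rho.\label{geq}
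\end{equation}
The right side collects the paths with pauses and the terms in $\xi$ and
$\rho$. Every other path contains a step and its reverse. To evaluate these
paths, write $s'_m=\omega_m+\omega_{m+1}$. From
$(\beta+2)\theta_n\theta_{n+1}=s_n^2-\sigma s_n-\tau$ one has
\begin{equation}
 (\beta+2)(\theta_n-\omega_0)(\theta_{n+1}-\omega_0)
 =(s_n-s'_0)(s_n-s'_{-1}),\label{half}
\end{equation}
and likewise with the two particles exchanged.

Three paths move only $x_j$. They go back and forth along the edge
$(\theta_n,\theta_{n+1})$ for $n=-1,0,1$. Their weights are
$(T_j^nA_j)/\prod_{k\neq j}(\theta_n-\eta_k)(\theta_{n+1}-\eta_k)$, and their
factors are, respectively,
\[
 -\frac{s_{-1}-s_{-2}}{d_0},\qquad\beta+2,\qquad-\frac{s_2-s_1}{d_0}.
\]
Use \eqref{half} and $s_1-s_{-1}=(\beta+2)d_0$. The contribution of each path
becomes $-(\beta+2)^N$ times the term of $[g]_j$ at the node $s_n(x_j)$.

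For each $k\neq j$, three paths move $\omega_0$ to $\omega_1$ and back. The
$j$-step comes last, first or in the middle. Put
$Q(y)=(y-\theta_0)(y-\theta_1)$. By (ii), the weights are
$A_k/\prod_{l\neq j,k}(\omega_0-\eta_l)(\omega_1-\eta_l)$ times
\[
 w_1=\frac1{(\omega_0-\theta_0)(\omega_1-\theta_0)},\qquad
 w_2=\frac1{(\omega_0-\theta_1)(\omega_1-\theta_1)},\qquad
 w_3=\frac1{Q(\omega_1)}.
\]
Before division, their factors are $X_{10}-X_{00}$ plus, respectively,
$b(X_{01}-X_{00})$, $b(X_{10}-X_{11})$ and $b(X_{01}-X_{11})$. By partial
fractions, the weighted sum of these last three terms is
$-b(X_{10}-X_{00})/Q(\omega_0)$. Using
$P(\theta_0,\theta_1)=P(\omega_0,\omega_1)=0$ and then \eqref{half}, we find
\[
 w_1+w_2+w_3-\frac b{Q(\omega_0)}
 =\frac{(\omega_2-\omega_0)(s_0-s'_0)}{Q(\omega_0)Q(\omega_1)}
 =-\frac{(\beta+2)^2(s'_1-s'_0)}{(s'_0-s_{-1})(s'_0-s_0)(s'_0-s_1)}.
\]
One more use of \eqref{half}, for the particles $l\neq j,k$, shows that the
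total is $-(\beta+2)^N$ times the term of $[g]_j$ at the node $s_0(x_k)$. The
reversed excursion gives the node $s_{-1}(x_k)$. This proves \eqref{geq}. The
coefficient of $T_j^{-1}$ gives a shift of the same equation.

The operator $\Ht_S$ has the same $U$ and, by \eqref{Ujj}, the same $\xi$. It
has $g_j=S(s_0)^2/d_0^2$, and it satisfies \eqref{geq} with some
$\rho'\in\K$. (If $S=0$ this is trivially true with $\rho'=0$.) Put
$c=(\rho'-\rho)/(\beta+2)^N$. Then the values
\[
 \hat g_l\eqdef g_l-\bigl(S(s_0)^2/d_0^2+c\,s_0^{2N}\bigr)\big|_{x=x_l}
\]
satisfy $[\hat g]_j=0$ for every $j$. Let $\hat G$ be the polynomial of degree
at most $2N-1$ that interpolates them at the $2N$ nodes $s_{-1}(x_l)$,
$s_0(x_l)$, $l=1,\ldots,N$. The equation $[\hat g]_j=0$ says that $\hat G$
also takes the attached value at $s_1(x_j)$. It therefore coincides with the
polynomial obtained by applying $T_j$ to its coefficients. So the coefficients
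lie in $\K$, and \eqref{Bsol} holds with $G(s)=\hat G(s)+cs^{2N}$.

\paragraph{The converse}
Assume (i)--(iii). The coefficient of $T^0$ in \eqref{tri} always vanishes:
the closed paths with the pause first and last cancel, and the others
contribute zero. For $\sum_j|\nu_j|\geq2$, no path contains a step and its
reverse. After division by the weight of one path, the equation for $T^\nu$
involves only $\eta$, $U$, $\xi$ and the ratios $r=r^\circ$. These agree with
those of $\Ht_S$, so the equation holds. (It is polynomial in $S$, so the case
$S=0$ is included.) Finally, \eqref{geq} holds with
$\rho=\rho'-(\beta+2)^NG_{2N}$, where $G_{2N}$ is the coefficient of $s^{2N}$
in $G$. This completes the proof of Theorem~\ref{thm1}.

\paragraph{Comparison with the explicit systems}
Let $\eta$ be $x$, $x^2$ or $\cos x$, and let $S$ and $G$ have constant
coefficients. For $\eta=x$ assume also $\deg S=N+1$. Then $\Ht$ has the same
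$U$ and the same products $V_j^+(T_jV_j^-)$ as $\Ht_F+\text{const}$ for some
$F$. So in this range the potentials of sections \ref{secx}--\ref{seccos},
with their parameters continued and degenerated, are the general solution.

To see this, note that $\Ht_F$ has
$g=F(\theta_0,\theta_1)F(\theta_1,\theta_0)/d_0^2$. Moreover, adding to $F$ a
term $d_0C(\theta_0,\theta_1)$ with $\deg C\leq N$ changes $U$ by the divided
difference of a polynomial of degree at most $N-1$, that is, by a constant.
We must therefore factorise $\Phi\eqdef S^2+d_0^2G$, a polynomial in $s_0$ of
degree at most $2N+2$, with $F-S$ of this form.

For $\cos x$, put $y=q^{1/2}e^{ix}$. Then $\Phi=F(y)F(1/y)$ with
$F=y^{-N-1}\prod_{r=1}^{2N+2}(c_r-c_r'y)$. The changes $F\to-F$ and
$c_1\leftrightarrow c_1'$ allow us to achieve $F=S$ at the zeros $y=\pm1$ of
$d_0$. For $x^2$, we have $\Phi=F(d_0)F(-d_0)$ with
$F=\prod_{r=1}^{2N+2}(c_r+c_r'd_0)$. The changes $F\to-F$ and $c_1\to-c_1$
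allow us to match the constant and top coefficients with those of $S$. For
$x$, distribute the roots of $\Phi$ equally between $F(\theta_0,\theta_1)$ and
$F(\theta_1,\theta_0)$, and give both the leading coefficient of $S$. This
suffices because $\Phi$ and $S^2$ share their top two coefficients. The degree
condition cannot be dropped, as the solution $e^p+e^{-p}+x$ for $N=1$ shows.

\section{Summary and Comments}

For $\beta\geq2$ the closure relation has been solved for any number of
particles, with no assumption on the form of the potentials or of the
eigenfunctions. Theorem~\ref{thm1} locates the periodic functions that
obstructed the analysis in \cite{os13}. For $N\geq2$ they cannot enter the
curve \eqref{P}. They survive only in a reparametrisation of $x$ and in the
$2N+4$ coefficients of \eqref{Usol} and \eqref{Bsol}. Among the solutions are
interacting self-adjoint systems which keep the one-particle spectra, and in
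which $N$ independent coordinates oscillate with a common pair of frequencies.

The condition $\beta>2$ entered section \ref{general} only through
$\kappa\neq0$ and through the fact that $q$ is not a root of unity, and the
identity \eqref{allF} is rational in $q$. Theorem~\ref{thm1} therefore remains
true for any $\beta=q+q^{-1}$ with these two properties. This includes
$\eta=\cosh x$ and $\eta=\sinh x$ for generic $\gamma$.

Several questions are not settled here. The pure exponential coordinates and
the roots of unity are excluded from the classification. We have given
sufficient conditions on the parameters for self-adjointness, but not
necessary ones. Shape invariance has been proved for the family
$\eta=\cos x$ only, and we have no closed summation formula for the coherent
states when $N\geq2$.

\section*{Appendix A: Hermiticity of the Hamiltonians}

We extend the contour argument of \cite{os13} to $N$ variables. Let $W$ be the
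meromorphic continuation of $\phi_0^2$. By symmetry, an integral of $W$ times
an element of $\cP$ over $\Omega$ is a fixed multiple of the integral over
$\mathbb{R}^N$ (sections \ref{secx}, \ref{secx2}) or over $[-\pi,\pi]^N$
(section \ref{seccos}). Up to constants, the factors of $V_jW$ that depend on
$x_j$ are, in the three cases,
\begin{gather*}
 e^{(2\phi-\pi)x_j}\,
 \frac{\prod_r\Gamma(a_r+1+ix_j)\Gamma(\bar a_r-ix_j)}
 {\prod_{k\neq j}\Gamma(1+i(x_j-x_k))\Gamma(-i(x_j-x_k))},\\
 \frac{\prod_r\Gamma(a_r+1+ix_j)\Gamma(a_r-ix_j)}
 {\Gamma(2+2ix_j)\Gamma(-2ix_j)
 \prod_{k\neq j,\,\pm}\Gamma(1+i(x_j\pm x_k))\Gamma(-i(x_j\pm x_k))},\\
 \frac{(q^2z_j^2,z_j^{-2}\,;q)_\infty
 \prod_{k\neq j,\,\pm}(qz_jz_k^{\pm1},z_k^{\pm1}/z_j\,;q)_\infty}
 {\prod_r(qa_rz_j,a_r/z_j\,;q)_\infty}.
\end{gather*}
From these expressions we read off two facts. First,
$T_j^{-1}(V_jW)=V_j^*W$. Second, for real $x_k$, $k\neq j$, the function $V_jW$
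is holomorphic on the closed strip between $\text{Im}\,x_j=0$ and
$\text{Im}\,x_j=\gamma$.

In the first two cases, Stirling's formula and
$|x_j\pm x_k|\leq|x_j|+|x_k|$ bound $V_jW$ on this strip, and $W$ on the real
domain, by a polynomial times $\exp(-c\sum_l|\text{Re}\,x_l|)$. Here
\[
 c=\pi(M-N+1)-|2\phi-\pi|\quad\text{(section \ref{secx})},\qquad
 c=\pi(M-2N)\quad\text{(section \ref{secx2})},
\]
and $c>0$ for all the listed systems. In the third case the integrand has
period $2\pi$. In every case we may thus shift the contour of $x_j$ by
$i\gamma$. For $f,g\in\cP$ this gives
\[
 \int V_jW\,g^*(T_jf)\,dx=\int V_j^*W\,(T_j^{-1}g^*)f\,dx.
\]
Add the same identity with $f$ and $g^*$ exchanged, include the real diagonal
term, and sum over $j$. The result is
$(\phi_0g,\cH\phi_0f)=(\cH\phi_0g,\phi_0f)$.

Finally, $\phi_0\cP$ is dense in $L^2(\Omega)$. In the first two cases
$W\,dx$ has an exponential moment, so the polynomials in $x$ are dense in
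$L^2(W\,dx)$. In the third case the trigonometric polynomials are dense.
Averaging over permutations, and over sign changes in the last two cases,
maps these polynomials onto $\cP$.

\section*{Appendix B: Notation}

\noindent$\circ$ $q$-Pochhammer symbol:
$(a_1,\ldots,a_r\,;q)_\infty=\prod_{j=1}^r\prod_{n\geq0}(1-a_jq^n)$.

\noindent$\circ$ The divided difference of values $f_0,\ldots,f_m$ at distinct
nodes $y_0,\ldots,y_m$ is $\sum_if_i/\prod_{l\neq i}(y_i-y_l)$. It is the
coefficient of $y^m$ in the interpolating polynomial of degree at most $m$.

\end{document}
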